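\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\GSp}{\mathrm{GSp}(4)}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Gal}{\mathrm{Gal}_{\Q}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the endoscopic congruence criterion for $\GSp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemma and Ochiai showed that suitable primes dividing the normalized adjoint $L$-value of a generic endoscopic cuspidal representation of $\GSp$ are primes of congruence with a stable representation. We give a short proof. Schur's lemma reduces the discriminant of the cup product to one binomial sum, and the Galois action on its radical modulo $p$ shows which elliptic modular forms have to be compared.
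\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Special values of $L$-functions detect congruences between automorphic forms. For cusp forms the model is a theorem of Hida \cite{Hi81}: a large prime dividing the normalized adjoint $L$-value of an elliptic newform $f$ is the modulus of a congruence between $f$ and a second eigenform. In the version of Ghate \cite{Gh02} the normalized value is
$$
c'(f)=W(f)\,\frac{\Lambda(1,f,\Ad)}{\omega(f,+)\,\omega(f,-)},
$$
where $W(f)$ is the root number and the $\omega(f,\pm)$ are the integral periods of $f$. The letter $\Lambda$ always denotes a completed $L$-function.

Lemma and Ochiai \cite{LO23} obtained a theorem of this kind for $G=\GSp$, and our purpose is to simplify its proof. Fix $k\geq k'\geq 0$ and put $n=k+k'$. Let $\Pi=\Pi_\infty\otimes\Pi_f$ be a cuspidal automorphic representation of $G(\A)$ such that
\begin{enumerate}
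\item[(i)] $\Pi$ has trivial central character,
\item[(ii)] $\Pi$ has a global Whittaker model,
\item[(iii)] $\Pi$ has square-free paramodular conductor $N$,
\item[(iv)] $\Pi_\infty$ is the generic discrete series of Harish-Chandra parameter $(k+2,k'+1)$,
\item[(v)] the lift of $\Pi$ to $\mathrm{GL}(4)$ is not cuspidal.
\end{enumerate}
A representation whose lift is cuspidal is called \emph{stable}. Our $\Pi$ is instead \emph{endoscopic}: it comes from newforms $f_1,f_2$ of trivial character, of weights $n+4$ and $k-k'+2$, and of levels $N_1,N_2$ with $N_1N_2=N$. Let $r$ be the degree of the rationality field of $\Pi_f$, and let ${}^\sigma\Pi$ run over the $r$ conjugates of $\Pi$.

Let $K_N$ be the paramodular group of level $N$. Let $K\subset K_N$ be its principal congruence subgroup of level $3$, with index $m$, and let $S$ be the Siegel threefold of level $K$. Let $V$ be the representation of highest weight $(k,k')$ with trivial central character. Throughout, $p$ is a prime such that
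\begin{equation}\label{adm}
p\nmid mN,\qquad p\geq n+3,\qquad H^3(S,V_{\Zp})/H^3_!(S,V_{\Zp})\ \text{ is torsion free}.
\end{equation}
In the notation of \cite{LO23}, this says that $p\nmid N$ and $p\notin S_{N,3}\cup S_{\mathrm{weight}}\cup S''_{\mathrm{tors}}$. The conjugates of $\Pi$ cut out a lattice $L$ of rank $2r$ in the inner cohomology. A basis of $L$ determines the discriminant $d(\Pi_f)\in\Zp$ of the cup product on $L$, and also the period $\Omega(\Pi_f)$ of \cite{LO23}, recalled in Section~\ref{s:period}. Put
$$
\mathcal L(\Pi)=\Big(2^{n+9}\,mN\,\big((n+4)!\big)^2\,\pi^{3k+k'+15}\Big)^r\,\Omega(\Pi_f)^{-1}\prod_\sigma\Lambda(1,{}^\sigma\Pi,\Ad).
$$

\begin{thm}\label{A}
We have $d(\Pi_f)=\mathcal L(\Pi)^2$.
\end{thm}

The proof is in Section~\ref{s:disc}. The main theorem, proved in Section~\ref{s:cong}, is the following.

\begin{thm}\label{B}
Suppose that
\begin{enumerate}
\item[\rm(a)] $\rb_{f_1}$ and $\rb_{f_2}$ are irreducible at every prime of $\overline\Q$ above $p$,
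\item[\rm(b)] $c'(f_1)$ and $c'(f_2)$ are units at every such prime,
\item[\rm(c)] $p$ divides $\mathcal L(\Pi)^2$.
\end{enumerate}
Then there are a prime $\mathfrak P$ of $\overline\Q$ above $p$ and a cuspidal representation $\Pi'$ of $G(\A)$ with these properties:
\begin{enumerate}
\item[\rm(1)] $(\Pi'_f)^{K_N}\neq0$,
\item[\rm(2)] $\Pi'_\infty$ is a discrete series of parameter $(k+2,k'+1)$,
\item[\rm(3)] $\Pi'$ is stable,
\item[\rm(4)] $\Pi'$ is not a conjugate of $\Pi$,
\item[\rm(5)] $\Pi'\equiv\Pi\pmod{\mathfrak P}$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.4]{LO23}. (All our references to \cite{LO23} are to the arXiv version.) Two sets of torsion primes excluded there, $S_{\mathrm{tors}}$ and $S'_{\mathrm{tors}}$, are allowed here, and condition (c) there implies ours. The constant in Theorem~\ref{A} agrees with that of \cite[Theorem 1.3]{LO23} up to a unit, unless $p$ divides $5\prod_{l\mid N}(l^2+1)$. For those primes it is a correction; see Remark~\ref{compare}.

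Hida's theorem has been generalized to $\mathrm{GL}(n)$ in \cite{BR17} and \cite{Fo26}, and congruences for holomorphic Yoshida lifts are constructed by other means in \cite{BDSP12} and \cite{AK13}. For generic lifts, the only earlier proof known to us is that of \cite{LO23}. We keep its outline, which is Hida's. We also take from it the explicit cohomology class, the appeal to the formula of Chen and Ichino, and the idea of using level lowering. None of its results is assumed. There are two simplifications.

The first concerns the discriminant. In \cite{LO23} the cup product is expanded by means of explicit bases of three $\mathrm U(2)$-types and a $9\times9$ projection matrix, and the resulting fourfold sum is evaluated by identities for Pochhammer symbols. We use the familiar principle of Hodge theory that such a cup product is a norm (compare \cite[Chapter II]{BW00}). By Schur's lemma it is five times the squared norm of one vector.

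The second concerns stability. In \cite{LO23} one first obtains a congruence of Hecke eigenvalues. If $\Pi'$ is endoscopic, its two constituents might then match those of $\Pi$ in either order, and one order is excluded by a case analysis of inertia at $p$. We observe that the radical of $L/pL$ is a Galois module, and that by a theorem of Weissauer only the constituent of smaller weight occurs in the cohomology. This fixes the order at once. The device is the analogue of intersecting two abelian subvarieties of a modular Jacobian (compare \cite{Ri83}). It also covers the case $k'=0$, $p=k+3$, where tame inertia does not distinguish the two orders.

Both proofs need the \emph{converse} of the theorem of Hida and Ghate, which goes back to \cite{Hi81b} and \cite{Ri83}. Since \eqref{adm} allows $f_1$ to have weight $p+1$, we include a proof in the required range.

\section{Notation and conventions}

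\subsection{The threefold and its coefficients}
The group $K$ is the kernel of the action of $K_N$ on a $K_N$-stable lattice modulo $3$. It is neat, and $K_N/K$ has $\mathrm{SL}(2,\F_3)$ as a subquotient, so $p\geq5$. Embed $K_\infty=\mathrm U(2)$ in $\mathrm{Sp}(4,\R)$ by $A+iB\mapsto\left(\begin{smallmatrix}A&B\\-B&A\end{smallmatrix}\right)$. Then
$$
S=\R_+^\times G(\Q)\backslash G(\A)/K_\infty K .
$$
We give $S$ the volume form $d\mu=dX\,dY/\det(Y)^3$ of the Siegel upper half-space.

Let $V_{\Zp}\subset V$ be a lattice stable under $G_{\Zp}$. Its reduction modulo $p$ is irreducible because $p\geq n+3$ \cite[\S1.9]{PT02}. As a representation of $\mathrm{PGSp}(4)\simeq\mathrm{SO}(5)$, the space $V$ has an invariant symmetric form $[\,,\,]$. We scale this form to be integral on $V_{\Zp}$ and non-zero modulo $p$. By irreducibility it is then perfect.

\subsection{Representations of $K_\infty$}
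Write $\tau_{(a,b)}$ for the irreducible representation of highest weight $(a,b)$. Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $F={}^tE$ in $\mathfrak{gl}_{2,\C}=\mathrm{Lie}(K_\infty)_\C$. They are adjoint for any invariant inner product. If $u$ is a lowest weight vector of an irreducible representation of dimension $e+1$, then $FE^iu=i(e-i+1)E^{i-1}u$. Hence
\begin{equation}\label{sl2}
\|E^iu\|^2=\frac{i!\,e!}{(e-i)!}\,\|u\|^2\qquad(0\leq i\leq e).
\end{equation}

Let $\mathfrak p$ be the non-compact part of $\mathfrak{sp}_{4,\C}$. It has a basis of root vectors $X_{\pm(2,0)}$, $X_{\pm(1,1)}$, $X_{\pm(0,2)}$, given by $t\left(\begin{smallmatrix}B&\pm iB\\ \pm iB&-B\end{smallmatrix}\right)$ for $B=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$ and a constant $t>0$. Thus $\overline{X_\alpha}=X_{-\alpha}$. Let $\one\in\bigwedge^6\mathfrak p$ be their product, and choose $t$ so that $|d\mu(\one)|=1$. The vector
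$$
x=X_{(2,0)}\wedge X_{(1,1)}\wedge X_{(0,-2)}
$$
spans the $(3,-1)$-weight space of $\bigwedge^3\mathfrak p$ and is killed by $E$. Therefore $\bigwedge^3\mathfrak p=\tau\oplus\tau'$, where $\tau\simeq\tau_{(3,-1)}$ is generated by $x$ and $\tau'$ contains no copy of $\tau$. Note that $\dim\tau=5$ and $x\wedge\overline x=\pm\one$.

\subsection{Galois representations}
Put $\Gal=\mathrm{Gal}(\overline\Q/\Q)$ and $\F=\overline\F_p$. An isomorphism $\iota:\C\simeq\overline\Q_p$ determines a prime $\mathfrak P$ of $\overline\Q\subset\C$. It also attaches to a newform $g$, of level $N(g)$, a representation $\rho_g$ of $\Gal$ in which the arithmetic Frobenius at $l\nmid pN(g)$ has trace $a_l(g)$. We write $\rb_g$ for its semisimplified reduction.

\section{The Petersson norm after Chen and Ichino}

Let $\varphi^{\mathrm{new}}\in\Pi$ be the Whittaker-normalized newform of \cite[\S2.3]{CI23}. It is fixed by $K_N$ and is an extreme weight vector in a minimal $K_\infty$-type. Let $\xi$ be the completed Riemann zeta function and $Z$ the centre of $G$. The next statement is \cite[Theorem 2.1]{CI23} in the endoscopic case, for the Blattner parameter $(k+3,-k'-1)$.

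\begin{thm}[Chen--Ichino]\label{CI}
For the Tamagawa measure,
$$
\int_{Z(\A)G(\Q)\backslash G(\A)}|\varphi^{\mathrm{new}}|^2\,dg=\frac{4\,\Lambda(1,\Pi,\Ad)}{\xi(2)\xi(4)}\cdot\frac{2^{n+9}\pi^{3k+k'+15}}{n+5}\cdot\prod_{l\mid N}\frac{l}{l^2+1}.
$$
\end{thm}

Translating $\varphi^{\mathrm{new}}$ by an element of the normalizer of $K_\infty$ in $G(\R)$, we obtain a lowest weight vector $\varphi$ of $\tau_{(k+3,-k'-1)}$ with the same norm. From now on we rescale the measure on $Z(\A)G(\Q)\backslash G(\A)$ to have total mass $\vol(S)$, and write $\|\cdot\|$ for the resulting $L^2$-norm. A function invariant under $K_\infty K$ then has the same integral on this quotient as on $S$.

The Klingen subgroup at $l$ has index $(l+1)(l^2+1)$ in $G(\Z_l)$ and index $l+1$ in the paramodular group. Hence $\vol(G(\widehat\Z))/\vol(K)=m\prod_{l\mid N}(l^2+1)$. The threefold of level one has volume $2\xi(2)\xi(4)$ \cite[Theorem 11]{Si43}, and $-1$ lies in $G(\widehat\Z)$ but not in $K$. So
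$$
\vol(S)=m\,\xi(2)\xi(4)\prod_{l\mid N}(l^2+1).
$$
Since $\mathrm{SO}(5)$ has Tamagawa number $2$, Theorem~\ref{CI} becomes
\begin{equation}\label{norm}
\|\varphi\|^2=\frac{2^{n+10}\,mN\,\pi^{3k+k'+15}}{n+5}\,\Lambda(1,\Pi,\Ad).
\end{equation}

\section{Integral cohomology of the Siegel threefold}

\subsection{Poincar\'e duality}
Recall that $H^3_!$ is the image of $H^3_c$ in $H^3$. Put
$$
H=\big(H^3_!(S,V_{\Zp})/\mathrm{torsion}\big)^{K_N/K}.
$$
The cup product and $[\,,\,]$ define an alternating form $\langle\,,\,\rangle$ on $H$.

\begin{lem}\label{perfect}
This form is perfect.
\end{lem}

\begin{proof}
Let $A_c$ and $A$ be $H^3_c(S,V_{\Zp})$ and $H^3(S,V_{\Zp})$ modulo torsion. They are dual to each other by Poincar\'e duality. By \eqref{adm}, the image $I$ of $A_c$ in $A$ is a direct summand. A linear form on $I$ therefore extends to $A$, and so is the cup product with an element of $A_c$, or equivalently with the image of that element in $I$. Thus $I\to\Hom(I,\Zp)$ is onto, hence bijective. As $p\nmid m$, averaging over $K_N/K$ exhibits $H$ as an orthogonal direct summand of $I$.
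\end{proof}

\subsection{Isotypical components}
The rational spherical Hecke algebra outside $N$ acts on $H\otimes\Q$. Let $\T$ be the ring of all operators in its image which preserve $H$. These operators are self-adjoint. Indeed, if $g\in G(\Q_l)$ has similitude $\nu(g)$, then $g$ and $\nu(g)g^{-1}$ lie in the same double coset of $G(\Z_l)$, and the centre acts trivially.

A representation $\Pi'$ occurring in $H\otimes\C$ gives a character $\theta_{\Pi'}:\T\to\overline\Q$. We write $\Pi'\equiv\Pi\pmod{\mathfrak P}$ if $\theta_{\Pi'}\equiv\theta_\Pi\pmod{\mathfrak P}$. This implies congruence in the sense of \cite{LO23}, including at $p$.

By comparison with \'etale cohomology, $\Gal$ acts on $H\otimes\Z_p$ and commutes with $\T$. We use the following known description of the cohomology in characteristic zero.

\begin{thm}\label{structure}
Fix $\iota:\C\simeq\overline\Q_p$. Then
\begin{equation}\label{dec}
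H\otimes\overline\Q_p=\bigoplus_{\Pi'_f}W(\Pi'_f)\otimes(\Pi'_f)^{K_N},
\end{equation}
where $\Gal$ acts on $W(\Pi'_f)$ and $\T$ acts by $\iota\theta_{\Pi'}$. The sum runs over the finite parts of the cuspidal $\Pi'$ with trivial central character which satisfy {\rm(1)} and {\rm(2)} of Theorem~\ref{B}. Each $\Pi'$ has one of three types.
\begin{enumerate}
\item[\rm(G)] It is stable.
\item[\rm(P)] It is of Saito--Kurokawa type. At almost all primes its Hecke polynomials are the Frobenius polynomials of a Galois representation with a one-dimensional summand.
\item[\rm(Y)] It is of Yoshida type. These $\Pi'$ correspond bijectively to the pairs $(g_1,g_2)$ of newforms of trivial character and weights $n+4$, $k-k'+2$ with $N(g_1)N(g_2)\mid N$. Such a $\Pi'$ is globally generic of conductor $N(g_1)N(g_2)$. Its Hecke polynomials are the Frobenius polynomials of $\rho_{g_1}\oplus\rho_{g_2}(k'+1)$, and
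$$
W(\Pi'_f)\simeq\rho_{g_2}(j)
$$
for an integer $j$ depending only on $(k,k')$.
\end{enumerate}
\end{thm}

For \eqref{dec} see \cite[\S1]{We05}. The types are those of Arthur's classification \cite{Ar04,GT19}; the remaining cuspidal types have no paramodular vectors \cite{Sc20}. In a tempered local packet only the generic member has paramodular vectors \cite[\S7.5]{RS07}. Statement (Y) is therefore Weissauer's description of the endoscopic cohomology, in the case where all finite components are generic \cite[Chapters 4 and 5, especially Corollary 4.2 and Theorem 5.2]{We09}. A summary is given in \cite[\S3]{vH21}.

The $r$ conjugates of the pair $(f_1,f_2)$ give the representations ${}^\sigma\Pi$, and these again satisfy (i)--(v). Their $K_N$-fixed spaces are lines \cite[\S7.5]{RS07}, and their Hecke eigenvalues are real. By strong multiplicity one for $\mathrm{GL}(4)$, the character $\theta_{\Pi'}$ determines the type of $\Pi'$, and in type (Y) it determines the pair. So each $\theta_{{}^\sigma\Pi}$ has a two-dimensional eigenspace in $H\otimes\C$.

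Let $L$ be the intersection of $H$ with the sum of these $r$ planes, and $L'$ its intersection with the sum of all other eigenspaces. Both sums are defined over $\Q$, and distinct eigenspaces are orthogonal. Hence $L$ and $L'$ are saturated, orthogonal, and of complementary ranks, and $L$ has rank $2r$. Both $L\otimes\Z_p$ and $L'\otimes\Z_p$ are stable under $\T[\Gal]$. We fix a basis $\delta_1,\dots,\delta_{2r}$ of $L$ and put $d(\Pi_f)=\det(\langle\delta_a,\delta_b\rangle)$.

\section{The period}\label{s:period}

The weights $\pm(-k,k')$ of the diagonal torus of $K_\infty$ in $V_\C$ are extremal, so they have multiplicity one. We may therefore choose $v$ of weight $(-k,k')$ with $|[v,\overline v]|=1$. It is a lowest weight vector of a $K_\infty$-type of dimension $n+1$. We give this type the invariant norm with $\|v\|=1$. By Schur's lemma $[a,\overline a]=\pm\|a\|^2$ on it, with a constant sign.

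Consider
\begin{equation}\label{w}
w=\sum_{i=0}^n(-1)^i\,E^iv\otimes E^{n+4-i}\varphi\ \in\ V_\C\otimes\Pi^{K_N}.
\end{equation}
This vector has weight $(3,-1)$. The sum $Ew$ telescopes to zero, because $E^{n+1}v=0$ and $E^{n+5}\varphi=0$. So there is a unique
$$
\omega\in\Hom_{K_\infty}\big(\textstyle\bigwedge^3\mathfrak p,\ V_\C\otimes\Pi^{K_N}\big)\quad\text{with}\quad\omega(x)=w,\quad\omega(\tau')=0 .
$$
We regard $\omega$ as a $V_\C$-valued $3$-form on $S$. It is closed by \cite[II.3.1]{BW00}, and its complex conjugate is given by $\overline\omega(y)=\overline{\omega(\overline y)}$. The classes of $\omega$ and $\overline\omega$ lie in the $\theta_\Pi$-eigenspace.

The same construction for ${}^\sigma\Pi$ gives a class $\omega_\sigma$. Following \cite[\S5]{LO23}, let $\Omega(\Pi_f)$ be the determinant, in the basis $(\delta_a)$, of the $2r$ vectors $\re(\omega_\sigma)$, $\re(\sqrt{-1}\,\omega_\sigma)$ of $L\otimes\R$. Multiplying $v$ or $\varphi$ by a scalar of modulus one rotates these pairs of vectors, and so does not change $\Omega(\Pi_f)$. The next section shows that $\Omega(\Pi_f)\neq0$.

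\section{Computation of the discriminant}\label{s:disc}

\begin{pro}\label{cup}
We have $|\langle\omega,\overline\omega\rangle|=5\,\|w\|^2=(n+4)!\,(n+5)!\,\|\varphi\|^2$.
\end{pro}

\begin{proof}
Define a $K_\infty$-invariant sesquilinear form $\beta$ on $\bigwedge^3\mathfrak p$ by $y\wedge\overline{y'}=\beta(y,y')\one$. Then $\epsilon=\beta(x,x)=\pm1$. By Schur's lemma, $\tau$ and $\tau'$ are orthogonal for $\beta$, and $\epsilon\beta|_\tau$ is the invariant inner product for which $x$ has length one. Let $y_1,\dots,y_5$ be an orthonormal basis of $\tau$, and complete it by a basis of $\tau'$. The dual basis $(y'_s)$, defined by $y_s\wedge y'_t=\delta_{st}\one$, begins with $\epsilon\overline{y_1},\dots,\epsilon\overline{y_5}$.

For alternating $3$-forms $\alpha,\alpha'$ one has $(\alpha\wedge\alpha')(\one)=\sum_s\alpha(y_s)\alpha'(y'_s)$. Indeed the sum does not depend on the basis, and for a monomial basis it is the definition of the exterior product. Since $\omega$ kills $\tau'$, we get
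$$
[\omega\wedge\overline\omega](\one)=\epsilon\sum_{s=1}^5\big[\omega(y_s),\overline{\omega(y_s)}\big].
$$
Cusp forms decrease rapidly, so the cup product is the integral of the exterior product \cite[\S5]{Bo81}. Hence $|\langle\omega,\overline\omega\rangle|=\sum_{s=1}^5\|\omega(y_s)\|^2$. By Schur's lemma again, $\omega$ multiplies all lengths in $\tau$ by one constant. Each of the five terms is therefore $\|\omega(x)\|^2=\|w\|^2$.

The terms of \eqref{w} are orthogonal, since the $E^iv$ have distinct weights. By \eqref{sl2},
\begin{align*}
\frac{\|w\|^2}{\|\varphi\|^2}&=\sum_{i=0}^n\frac{i!\,n!}{(n-i)!}\cdot\frac{(n+4-i)!\,(n+4)!}{i!}
=n!\,(n+4)!\,4!\sum_{i=0}^n\binom{n+4-i}{4}\\
&=n!\,(n+4)!\,4!\binom{n+5}{5}=\frac{(n+4)!\,(n+5)!}{5}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The pairing is alternating and the $r$ planes are mutually orthogonal. So the Gram determinant of the $2r$ vectors defining the period is $\prod_\sigma b_\sigma^2$, where
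$$
b_\sigma=\big\langle\re(\omega_\sigma),\re(\sqrt{-1}\,\omega_\sigma)\big\rangle=-\tfrac{\sqrt{-1}}2\,\langle\omega_\sigma,\overline{\omega_\sigma}\rangle\in\R .
$$
This Gram determinant is also $\Omega(\Pi_f)^2d(\Pi_f)$. Finally, Proposition~\ref{cup} and \eqref{norm} give
$$
|b_\sigma|=2^{n+9}\,mN\,\big((n+4)!\big)^2\,\pi^{3k+k'+15}\,\Lambda(1,{}^\sigma\Pi,\Ad)\neq0,
$$
and the theorem follows.
\end{proof}

\begin{rem}\label{compare}
In place of $\mathcal L(\Pi)$, the statements of \cite{LO23} have the number
$$
\mathcal L_0(\Pi)=\left(\frac{2^{n+13}\,\big((n+4)!\big)^2\,N\,\pi^{3k+k'+12}}{135\prod_{l\mid N}(l^2+1)^2}\right)^{r}\Omega(\Pi_f)^{-1}\prod_\sigma L(1,{}^\sigma\Pi,\Ad).
$$
Their $L$-value is normalized by their Theorem 3.1, which is Theorem~\ref{CI} with $\zeta(2)\zeta(4)=\pi^3\xi(2)\xi(4)$ in place of $\xi(2)\xi(4)$. Thus it is $\pi^3\Lambda(1,\Pi,\Ad)$. (With any other power of $\pi$, the number $\mathcal L_0(\Pi)$ would be transcendental and their condition (c) would never hold.) It follows that
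$$
\mathcal L(\Pi)=\Big(\frac{135\,m}{16}\prod_{l\mid N}(l^2+1)^2\Big)^r\mathcal L_0(\Pi).
$$
The factor lies in $\Zp$, so $p\mid\mathcal L_0(\Pi)^2$ implies $p\mid\mathcal L(\Pi)^2$. When $p\nmid5\prod_{l\mid N}(l^2+1)$ the factor is a unit, and we recover \cite[Theorem 1.3]{LO23}.

The discrepancy at the other primes arises in \cite[Proposition 6.4]{LO23}. There $\vol(K_N)^{-1}$ is taken to be $\prod(l^2+1)^{-1}$ rather than $\prod(l^2+1)$. Also, the five terms shown above to be equal receive unequal coefficients, whose sum is $4/3$ rather than $\pm5$.
\end{rem}

\section{Proof of the congruence criterion}\label{s:cong}

\subsection{Elliptic modular forms}
In this subsection $\iota$ is fixed. Let $f$ be a newform of trivial character, of weight $\kappa\leq p+1$, and of square-free level $M$ prime to $p$, with $\rb_f$ irreducible. For $l$ dividing the level, $T_l$ means $U_l$.

We localize cohomology at the eigenvalues of $f$ modulo $\mathfrak P$. By irreducibility this kills the cohomology in degrees other than one and the cohomology of the boundary. In particular the localized integral cohomology is parabolic and torsion free. Moreover restriction from $\Gamma_0(M)$ to $\Gamma_1(M)$ is injective modulo $p$, so the two groups give the same periods $\omega(f,\pm)$.

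\begin{lem}[Multiplicity one]\label{mult}
The subspace of $H^1(\Gamma_0(M),\Sym^{\kappa-2}\F^2)$ on which $T_l=a_l(f)$ for all primes $l$ has dimension at most $2$.
\end{lem}

\begin{proof}
For $\kappa>2$ this space embeds in the corresponding eigenspace of $H^1(\Gamma_1(Mp),\F)$ (\cite[Theorem 3.4]{AS86}; see \cite[\S\S3--4]{Wie07} for $T_p$). The assertion is then \cite[Theorem 9.2]{Ed92} if $2\leq\kappa<p$. It is \cite[Theorem 2.1(ii)]{Wi95} if $\kappa=p+1$ and $a_p(f)$ is a unit, since $\rb_f$ is then ordinary and $p$-distinguished.

As $\kappa$ is even, there remains the case where $\kappa=p+1$ and $a_p(f)\equiv0$. Then $\rb_f$ is irreducible at $p$ \cite[Theorem 2.6]{Ed92}. Let $B_1$, $B_2$, $B_3$ be the localizations, for the $T_l$ with $l\neq p$, of
$$
H^1(\Gamma_0(M),\F),\qquad H^1(\Gamma_0(Mp),\F),\qquad H^1(\Gamma_0(M),\Sym^{p-1}\F^2).
$$
Since $\F[\mathbb P^1(\F_p)]=\F\oplus\Sym^{p-1}\F^2$, Shapiro's lemma gives $B_2\simeq B_1\oplus B_3$. The degeneracy map $B_1^2\to B_2$ is injective by Ihara's lemma \cite[Theorem 4.1]{Ri84}. It is bijective by a count of dimensions, because forms of weight two and level $Mp$ which are new at $p$ are reducible at $p$. So the joint eigenspaces of the $T_l$, $l\neq p$, in $B_3$ and in $B_1$ have equal dimension. On $B_1$ the operator $T_p$ is a polynomial in the others \cite[Lemma 4.1]{DDT97}, and the case $\kappa=2$ applies.
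\end{proof}

\begin{pro}\label{gl2}
Suppose that $c'(f)$ is a unit at $\mathfrak P$. Then $\rb_f$ has conductor $M$, and $f$ is the only newform of weight $\kappa$, level $M$ and trivial character with this residual representation.
\end{pro}

\begin{proof}
Let $M_0\mid M$ be the conductor of $\rb_f$. By level lowering \cite{Ri90,Di95}, there is a newform $g$ of weight $\kappa$, level $M_0$ and trivial character with $\rb_g\simeq\rb_f$. (If $\kappa=p+1$ and the Serre weight is $2$, one returns to weight $\kappa$ by multiplying by $E_{p-1}$.) It suffices to show that every such $g$ equals $f$.

The representation $\rb_f$ determines $a_l$ modulo $\mathfrak P$ when $l\nmid M/M_0$. For $l\nmid Mp$ it is the trace of Frobenius. For $l\mid M_0$ it is the eigenvalue of Frobenius on the inertia coinvariants. For $l=p$ it is zero if $\rb_f$ is irreducible at $p$, and otherwise it is the eigenvalue on the unique unramified constituent \cite[Theorems 2.5 and 2.6]{Ed92}. When $l\mid M/M_0$, the reduction of $a_l(f)$ is an eigenvalue of Frobenius, hence a root of $X^2-a_l(g)X+l^{\kappa-1}$. Thus a suitable stabilization of $g$ to level $M$ has all its eigenvalues congruent to those of $f$.

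Let $\mathcal O$ be the ring of integers of a large finite extension of $\Q_p$. Let $P$ be the localization of $H^1(\Gamma_0(M),\Sym^{\kappa-2}\mathcal O^2)$. It carries an alternating cup product, which takes values in $\mathcal O$ because $p>\kappa-2$. Let $P_f=\mathcal O\delta^+\oplus\mathcal O\delta^-$ be the $f$-eigenlattice. By definition, the $\pm$-parts of the Eichler--Shimura class of $f$ are $\omega(f,\pm)\delta^\pm$. Hida's formula (\cite[\S\S5--6]{Hi81}, \cite{Gh02}) states that $\langle\delta^+,\delta^-\rangle$ is $c'(f)$ times a unit.

The pairing on $P_f$ is therefore perfect, and $P=P_f\oplus P_f^\perp$. The summand $P_f^\perp$ is the part of $P$ belonging to the other newforms, so it is stable under all $T_l$. If $g\neq f$ it is non-zero. The eigenspace in $P\otimes\F$ then has dimension at least $2+1$, contrary to Lemma~\ref{mult}.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
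Write $\overline L$ and $\overline{L'}$ for $L\otimes\F$ and $L'\otimes\F$. They are orthogonal subspaces of $H\otimes\F$ of complementary dimensions, so $\overline{L'}=\overline L^{\perp}$ by Lemma~\ref{perfect}. By (c) and Theorem~\ref{A}, the pairing on $\overline L$ is degenerate. Hence
$$
\overline L\cap\overline{L'}\neq0 .
$$
Let $R$ be a simple $\T[\Gal]$-submodule of this intersection. The Jordan--H\"older factors of a reduction do not depend on the lattice. So $R$ occurs in the reduction of a summand of \eqref{dec} belonging to $L$, and also in the reduction of a summand belonging to $L'$. Choose $\iota$ so that the first summand is that of $\Pi$. Let $\mathfrak P$ be the corresponding prime, and let $\Pi'$ be a representation giving the second summand. Then $\Pi'$ satisfies (1), (2) and (4). The action of $\T$ on $R$ gives (5).

It remains to exclude types (P) and (Y). By (5), the Hecke polynomials of $\Pi'$ reduce to the Frobenius polynomials of $\rb_{f_1}\oplus\rb_{f_2}(k'+1)$. By (a) this representation has no constituent of dimension one. The theorems of Chebotarev and Brauer--Nesbitt thus exclude type (P).

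Suppose that $\Pi'$ is of type (Y), attached to $(g_1,g_2)$. The same theorems give
$$
\rb_{f_1}\oplus\rb_{f_2}(k'+1)\simeq\rb_{g_1}\oplus\rb_{g_2}(k'+1).
$$
By Theorem~\ref{structure}, $R$ is a constituent of both $\rb_{f_2}(j)$ and $\rb_{g_2}(j)$, and the first of these is irreducible. Hence $\rb_{g_2}\simeq\rb_{f_2}$, and by cancellation $\rb_{g_1}\simeq\rb_{f_1}$.

By (a), (b) and the inequality $n+4\leq p+1$, Proposition~\ref{gl2} applies to $f_1$ and $f_2$. Its first assertion gives $N_i\mid N(g_i)$ for $i=1,2$. Since $N(g_1)N(g_2)$ divides $N=N_1N_2$, we get $N(g_i)=N_i$. Its second assertion then gives $g_i=f_i$. So $\Pi'=\Pi$, contradicting (4). Therefore $\Pi'$ is stable. \qed

\end{document}
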